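\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\CA}{\text{-}\mathrm{CA}_0}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
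\newcommand{\concat}{{}^\smallfrown}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Open and Borel determinacy for class games]{The exact strength of open and Borel determinacy for class games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Hamkins placed open determinacy for class games between elementary transfinite recursion and $\Pi^1_1$-comprehension. We show that it is equivalent over G\"odel-Bernays set theory $\GBC$ to the existence of least fixed points for positive first-order operators, and we continue through the whole Borel hierarchy. At every level beyond the clopen one, determinacy for class games is equivalent over $\GBC$ to determinacy for games on $\omega$ after the universe has been generically made countable. It follows that $\Pi^1_1$-comprehension proves determinacy for Boolean combinations of any fixed number of $F_\sigma$ classes, and that Kelley-Morse set theory does the same for $G_{\delta\sigma}$ classes. Both results are optimal: in each case, determinacy for all finite Boolean combinations at once is equivalent to $\Pi^1_2$ reflection for the theory. Full Borel determinacy for class games is equivalent to the existence, over each class and for each countable $\alpha$, of a well-founded model with $\alpha$ many power sets above the universe.
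\end{abstract}

\maketitle

\section{Introduction}

\noindent One of the best ways to measure a foundational theory is to ask which infinite games it proves to be determined. For subsystems of second-order arithmetic the answer is known in great detail. This article gives the corresponding answer for the standard theories of classes, where the games are played on the entire set-theoretic universe.

In a \emph{class game}, two players take turns choosing sets, and the first player wins if the resulting sequence $x\in V^\omega$ belongs to a given payoff class. Strategies are class functions on $V^{<\omega}$. Games on a smaller nonempty class, such as $\Ord$, are included by reading any move outside that class as a fixed member of it. A payoff class is \emph{open} if it consists of the plays passing through some given class of positions. The \emph{Borel} classes arise from the open ones by complements and countable unions, and they fall into levels $\Sigma^0_\alpha$, $\Pi^0_\alpha$ and $\Delta^0_\alpha$ for countable $\alpha$. This notation will always be topological and boldface. The difference hierarchy is given by letting $(\Sigma^0_\alpha)_1=\Sigma^0_\alpha$ and letting $(\Sigma^0_\alpha)_{n+1}$ consist of the classes $A\setminus A'$ with $A\in\Sigma^0_\alpha$ and $A'\in(\Sigma^0_\alpha)_n$. It exhausts the finite Boolean combinations of $\Sigma^0_\alpha$ classes.

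Gitman and Hamkins~\cite{GH} proved that clopen determinacy for class games is equivalent over $\GBC$ to the principle $\ETR$ of elementary transfinite recursion, and that open determinacy follows from $\Pi^1_1$-comprehension. They left open the exact strength of open determinacy, and they asked what is needed for Borel determinacy.

\begin{question}
What is the exact strength of open determinacy for class games? How much more determinacy can be proved from $\Pi^1_1$-comprehension, or in Kelley-Morse set theory $\KM$?
\end{question}

\noindent We answer as follows.

\begin{maintheorems*}\
\begin{enumerate}
\item Open determinacy for class games is equivalent over $\GBC$ to the principle $\LFP$ that every positive first-order operator has a least fixed point.
\item At each level $\Sigma^0_\alpha$, $(\Sigma^0_\alpha)_n$ or $\Delta^0_\alpha$ other than $\Delta^0_1$, determinacy for class games is equivalent over $\GBC$ to the assertion that collapsing $V$ to $\omega$ forces determinacy at the same level for games on $\omega$.
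\item For each $n$, determinacy is provable for $(\Sigma^0_1)_n$ class games in $\GBC+\LFP$, for $(\Sigma^0_2)_n$ class games in $\GBC+\Pi^1_1$-comprehension, and for $(\Sigma^0_3)_n$ class games in $\KM$.
\item In each of these three cases, the single assertion covering all $n$ is equivalent over $\GBC$ to $\Pi^1_2$ reflection for the theory concerned. So the theory, if consistent, does not prove it.
\item Borel determinacy for class games is equivalent over $\GBC$ to the assertion that for each countable $\alpha$, every class belongs to a well-founded class model of $\ZFC^-$ having $V$ as a rank initial segment and $\alpha$ further ranks above it.
\end{enumerate}
\end{maintheorems*}

Statement (1) is theorem~\ref{T.open}, statement (2) is theorems~\ref{T.transfer} and~\ref{T.delta}, statements (3) and (4) are contained in theorem~\ref{T.limits}, and statement (5) is theorem~\ref{T.borel}. We also locate $(\Sigma^0_3)_n$ determinacy in the comprehension hierarchy: it follows from $\Pi^1_{n+1}$-comprehension and, assuming consistency, not from $\Pi^1_n$-comprehension.

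\section{The surrounding work}

The closest earlier results are those of Hachtman and Sato. Hachtman~\cite{Ha19}, following Schweber's work on games on the reals~\cite{Sch}, showed under a mild large cardinal hypothesis that clopen determinacy for class games does not imply open determinacy. Under the same hypothesis he showed that $\KM$ does not prove $\Sigma^0_4$ determinacy for class games. Theorem~\ref{T.limits} lowers this bound to the finite Boolean combinations of $\Sigma^0_3$ classes, assumes only the consistency of $\KM$, and supplies the matching positive result.

Sato~\cite{Sa20} separated clopen from open determinacy in consistency strength, using a weak variant of the axiom of inductive definition that he calls inductive dichotomy. He also separated the parameter-free determinacy principles for differences of open classes. Earlier he had proved that in class theory the existence of fixed points for positive operators is equivalent to the existence of least fixed points~\cite{Sa15}. The idea in lemma~\ref{L.good} of keeping the well-founded part of a putative stage comparison relation comes from that work, and stage comparison itself is due to Moschovakis~\cite{Mo}. We have not had access to the full text of~\cite{Sa20}, and any overlap between it and section~\ref{S.open} should be credited to Sato.

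Hamkins and Woodin~\cite{HW} proved that under open determinacy, pretame forcing creates no new order types of class well-orders. Lemma~\ref{L.rank} is a counterpart of their theorem for the collapse of the universe, which is not pretame. The nearest precedent for our use of games on $\omega$ is Hachtman's $\Sigma^0_4$ result, which he derives, solving an exercise of Martin, from the Friedman-Martin theorem for such games. Having the players of an auxiliary game build a generic filter is a familiar device in descriptive set theory.

On the side of arithmetic we rely on theorems of Steel, Tanaka, MedSalem, Montalb\'an, Shore, Ko\l odziejczyk, Michalewski, Pacheco and Yokoyama, and at the top of the hierarchy on those of Friedman and Martin. They are stated where they are used. Our contribution is the passage between their setting and that of classes, in both directions. In that passage the comprehension hierarchy shifts by one step, so that $\Pi^1_1$-comprehension for classes corresponds to $\Pi^1_2\CA$. We never use a class choice principle, which by~\cite{GHJ} would not be available even in $\KM$.

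\section{Open determinacy is equivalent over GBC to LFP}\label{S.open}

First-order formulas may always contain set and class parameters. We fix a global well-order of type $\Ord$ and use it to make all choices. Recall from~\cite{GH} that a class relation is well-founded, in the sense that nonempty classes have minimal elements, just in case it has no infinite descending sequence. So well-foundedness is a first-order property. So is being a winning strategy, because plays are sets.

\begin{definition}
A \emph{positive operator} is a map $\Phi(X)=\set{x\mid\varphi(x,X)}$, where $\varphi$ is first-order and $X$ occurs only positively in it. The scheme $\LFP$ asserts that each positive operator has a fixed point $I=\Phi(I)$ contained in every class $Y$ with $\Phi(Y)\of Y$. A fixed point $I$ is \emph{grounded} if it carries a class well-order such that $x\in\Phi(\set{y\in I\mid y<x})$ for all $x\in I$.
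\end{definition}

\begin{theorem}\label{T.open}
The following are equivalent over $\GBC$.
\begin{enumerate}
\item Open determinacy for class games.
\item The principle $\LFP$.
\item Every positive operator has a grounded fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3\to2)$ If $I$ is grounded and $\Phi(Y)\of Y$, then $I\setminus Y$ can have no least element.

$(3\to1)$ Suppose the open player is trying to reach a position in the class $O$. Let $\Phi(X)$ consist of $O$, the positions where the open player is to move and some move leads into $X$, and the positions where the other player is to move and every move leads into $X$. Let $I$ be a grounded fixed point. If the empty position is in $I$, the open player can make the positions descend in the well-order of $I$ until $O$ is reached. Otherwise the other player can stay outside $I$ forever.

It remains to derive (3) from each of (1) and (2). We first reduce to operators of a special form. A \emph{rule system} is a class of rules, each having one set as its conclusion and a class of sets as its premises, these data being given by class relations. Its operator takes $X$ to the class of conclusions of rules all of whose premises are in $X$.

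Given a positive formula $\varphi(x,X)$, write it using $\wedge,\vee,\forall,\exists$ from formulas $v\in X$ and formulas not mentioning $X$. Consider the instances $\seq{\psi,\vec a}$ of its finitely many subformulas, with the following rules. A true instance not mentioning $X$ follows from no premises. A conjunction or universal instance follows from all its immediate subinstances together, and a disjunction or existential instance from any one of them. The instance $a\in X$ follows from $\seq{\varphi,a}$. Suppose $J$ is a grounded fixed point of this system, and let $I=\set{a\mid\seq{\varphi,a}\in J}$, with the inherited order. By induction on subformulas, $\psi(\vec a,I)$ implies $\seq{\psi,\vec a}\in J$, which in turn implies
$\psi(\vec a,\set{b\in I\mid\seq{\varphi,b}<\seq{\psi,\vec a}})$.
So $I$ is a grounded fixed point for $\varphi$.

Fix, then, a rule system with operator $\Phi$. The \emph{race} from $(x,y)$ has two runners, the first holding $x$ and the second holding $y$. They take turns, beginning with the first. On her turn a runner names a rule whose conclusion is the set she holds. Her opponent then names a premise of that rule, and this becomes the set she holds. Whoever first fails to make a legal move loses, and an infinite race is a draw.

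In the \emph{comparison game}, the \emph{challenger} announces a pair $(x,y)$, the \emph{chooser} decides which runner she will be, and they run the race from $(x,y)$. Draws count as wins for the chooser. With dummy moves inserted so that the players alternate, this is a class game that is open for the challenger.

\begin{sublemma}\label{L.steal}
The challenger has no winning strategy in the comparison game. If $\LFP$ holds, then the chooser has one.
\end{sublemma}

\begin{proof}
A strategy for the challenger provides a pair $(x,y)$ and a strategy for each of the two runners from $(x,y)$. Let these run against each other. At least one of them fails to win the resulting race, and the chooser defeats the strategy by taking the other part in that race.

Now assume $\LFP$. Describe the state at the start of a turn by $(u,v)$, where $u$ is held by the runner whose turn it is. Let $(N,P)$ be the least solution of the positive equations
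\begin{align*}
(u,v)\in N&\iff\text{some rule for $u$ has $(v,u')\in P$ for all its premises $u'$},\\
(u,v)\in P&\iff\text{every rule for $u$ has a premise $u'$ with $(v,u')\in N$}.
\end{align*}
Negating both equations shows that the pair of complements $(P^c,N^c)$ is also a solution. By leastness, $N$ and $P$ are disjoint. The chooser runs first if $(x,y)\notin P$, and second otherwise, in which case $(x,y)\notin N$. By the equations, she can keep the state outside $P$ at the start of her turns and outside $N$ at the start of his. She therefore always has a legal move.
\end{proof}

So under either (1) or (2), the chooser has a winning strategy $\tau$. Let $R_x$ be the class of $y$ such that $\tau$ answers $(x,y)$ by running second. These are the slices of a single class $R$. A \emph{stage ordering} is a class $W$ with a well-founded total preorder such that $W_{\leq x}=\Phi(W_{<x})$ for every $x\in W$.

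\begin{sublemma}\label{L.slices}
The class $R$ has the following property:
\begin{equation}\tag{$*$}
R_x=W_{<x}\quad\text{whenever $W$ is a stage ordering and $x\in W$.}
\end{equation}
\end{sublemma}

\begin{proof}
Suppose a runner holds $u\in W$ and her opponent holds $v$. Say that she is \emph{ahead} if either her turn is starting and $v\notin W_{<u}$, or his turn is starting and $v\notin W_{\leq u}$. She can then remain ahead. On her turn she names a rule for $u$ with all premises in $W_{<u}$, and for any such premise $u'$ we have $v\notin W_{\leq u'}$. On his turn $v\notin\Phi(W_{<u})$, so any rule he names has a premise outside $W_{<u}$, which she selects. She is never stuck, and the sets she holds descend in $W$, so she wins in finitely many moves.

Let $x\in W$. In the race from $(x,y)$, the first runner is ahead if $y\notin W_{<x}$, and the second is ahead if $y\in W_{<x}$. Since $\tau$ is winning, it must choose the runner who is ahead.
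\end{proof}

\begin{sublemma}\label{L.good}
If some class $R$ satisfies $(*)$, then $\Phi$ has a grounded fixed point.
\end{sublemma}

\begin{proof}
Call $x$ \emph{good} if $x\in\Phi(R_x)$ and the relation $u\in R_v$, restricted to $\Phi(R_x)$, is the strict part of a stage ordering of that class. This is a first-order property, so the good sets form a class $I$. If $x$ belongs to a stage ordering $W$, then by $(*)$ we have $\Phi(R_x)=W_{\leq x}$, with its order given by $R$, and so $x$ is good. Thus $I$ is the union of all the stage orderings.

Let $W$ and $W'$ be stage orderings. By $(*)$, a common element $x$ has the same strict predecessors $R_x$ and the same weak predecessors $\Phi(R_x)$ in both. So $C=W\cap W'$ is a common initial segment. If it were proper in both, take minimal $x\in W\setminus C$ and $x'\in W'\setminus C$. Then $W_{<x}=C=W'_{<x'}$, whence $x\in\Phi(C)=W'_{\leq x'}$, contrary to $x\notin C$. Hence one of $W$ and $W'$ is an initial segment of the other.

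It follows that $I$, ordered by $R$, is the largest stage ordering. By monotonicity $I\of\Phi(I)$. If this inclusion were proper, placing $\Phi(I)\setminus I$ on top as one new level would give a larger stage ordering. So $I$ is a fixed point, and breaking ties by the global well-order shows that it is grounded.
\end{proof}

The three lemmas yield $(1\to3)$ and $(2\to3)$.
\end{proof}

In arithmetic, goodness would be a $\Pi^1_1$ property. This is why the argument does not derive $\Pi^1_1\CA$ from open determinacy on $\omega$.

\section{Collapsing the universe}

We now turn a model of class theory into a model of second-order arithmetic, by adding a generic enumeration of the universe. We add only classes, leaving the sets as they are.

Let $\PP$ be the class of finite injective sequences of sets, with $q\leq p$ when $q$ extends $p$. A \emph{name} is any class $\dot X\of V\times\PP$, and its value by a filter $G$ is $\set{a\mid\exists p\in G\ (a,p)\in\dot X}$. The \emph{collapse} is the structure with the same sets as before, whose classes are the values of names. The original classes are among these, and we call them \emph{old}.

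An atomic statement about sets is forced when it is true, and $p\forces a\in\dot X$ when the conditions extending some $r$ with $(a,r)\in\dot X$ are dense below $p$. Conjunction and negation are treated as usual. A condition forces a universal statement when it forces every instance, with set variables ranging over sets and class variables over names. So the forcing relation of each formula is definable, and that of a first-order formula is first-order definable from the names involved. We say that the collapse \emph{satisfies} a statement if the empty condition forces it.

Over a countable model of $\GBC$, for filters meeting all definable dense collections, induction on formulas shows that a statement is true just in case some condition in $G$ forces it. By the completeness theorem we may therefore argue with generic filters. In the collapse, an \emph{infinite sequence} means any class function on $\omega$, and branches, plays and winning strategies are understood accordingly.

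\begin{lemma}\label{L.basic}
Assume $\GBC$. First-order statements about old classes are absolute to the collapse, and old well-founded relations remain well-founded there. The collapse satisfies first-order comprehension, and its subclasses of $\omega$ form a model of $\ACA$.
\end{lemma}

\begin{proof}
Absoluteness holds because the sets are unchanged. Suppose $\lhd$ is an old well-founded relation and $p$ forces that $\dot X$ is nonempty. Let $a$ be $\lhd$-minimal among the sets that some $q\leq p$ forces into $\dot X$. Such a $q$ forces that $a$ is minimal in $\dot X$. For comprehension, use the name $\set{(a,p)\mid p\forces\varphi(a)}$. The induction axiom holds because $\omega$ remains well-founded.
\end{proof}

The union of $G$ is a bijection of $\omega$ with $V$, and it matches finite sequences of numbers with finite sequences of sets. Through it, classes become sets of numbers and first-order statements become arithmetical ones. We may thus regard the collapse as a model of second-order arithmetic in which $\seq{V,\in}$ is a countable well-founded structure. The next lemma says that under $\LFP$, the old well-orders are long enough to rank its trees.

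\begin{lemma}\label{L.rank}
Assume $\GBC+\LFP$, and let $\dot T$ name a tree $T$ of finite sequences. There are an old well-order $\Gamma$ and a name $\dot\rho$ for a function $\rho$ into $\Gamma$ such that the following is forced: the domain of $\rho$ consists of the nodes of $T$ lying on no infinite branch, and $\rho(u\concat a)<\rho(u)$ whenever $u$ is in this domain and $u\concat a\in T$.
\end{lemma}

\begin{proof}
Define a positive operator by putting $(p,u)\in\Phi(X)$ when
$$\forall a\ \forall q\leq p\ \bigl(q\forces u\concat a\in\dot T\ \to\ \exists r\leq q\ (r,u\concat a)\in X\bigr).$$
By theorem~\ref{T.open} it has a grounded fixed point $I$. Let $\Gamma$ be the accompanying well-order. Since $I=\Phi(I)$, if $(p,u)\in I$ and $q\leq p$, then $(q,u)\in I$. In the collapse, let $D$ be the class of $u\in T$ such that $(p,u)\in I$ for some $p\in G$, and let $\rho(u)$ be the $\Gamma$-least such pair.

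Suppose $\rho(u)=(p,u)$ and $u\concat a\in T$. Choose $q\leq p$ in $G$ forcing $u\concat a\in\dot T$. By groundedness, the conditions $r$ for which $(r,u\concat a)$ is in $I$ and precedes $(p,u)$ are dense below $q$. So $u\concat a\in D$ and $\rho(u\concat a)<\rho(u)$. As $\Gamma$ remains well-founded, no node of $D$ lies on a branch.

Suppose instead that $u\in T\setminus D$, and choose $p\in G$ forcing this. For every $p'\leq p$ we have $(p',u)\notin I=\Phi(I)$. So there are $a$ and $q\leq p'$ such that $q\forces u\concat a\in\dot T$ and no $r\leq q$ has $(r,u\concat a)\in I$. By genericity some such $q$ is in $G$. Any member of $G$ has a common extension with $q$, so $u\concat a\in T\setminus D$. Thus every node of $T\setminus D$ has a successor in $T\setminus D$, and hence lies on a branch.
\end{proof}

\begin{theorem}\label{T.collapse}
Over $\GBC$, the following are equivalent.
\begin{enumerate}
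\item The principle $\LFP$.
\item The collapse satisfies $\Pi^1_1\CA$.
\item The collapse satisfies open determinacy for games on $\omega$.
\end{enumerate}
Moreover, for each $n\geq1$, the theory $\GBC+\Pi^1_n$-comprehension proves that the collapse satisfies $\Pi^1_{n+1}\CA$.
\end{theorem}

\begin{proof}
$(1\to2)$ Given a sequence of trees in the collapse, join them below a common root. Lemma~\ref{L.rank} shows that the set of indices of the well-founded trees exists, and this is equivalent to $\Pi^1_1\CA$ \cite[VI.1]{Si}.

$(2\to3)$ Open determinacy on $\omega$ is provable already in $\ATR$ \cite[V.8]{Si}.

$(3\to1)$ Fix an old rule system. The proofs of lemma~\ref{L.slices} and of the first part of lemma~\ref{L.steal} work in $\ACA$. So some condition $p$ forces that some name $\dot\tau$ is a winning strategy for the chooser. Let $R_x$ be the class of $y$ such that $p$ forces $\dot\tau$ to answer $(x,y)$ by running second. Old stage orderings remain stage orderings in the collapse, so by lemma~\ref{L.slices}, applied there, the old class $R$ satisfies $(*)$. Now apply lemma~\ref{L.good}.

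For the last assertion, note that $\Pi^1_1$-comprehension implies $\LFP$, since it lets us intersect all classes closed under an operator. By the Kleene normal form, a $\Pi^1_1$ formula $\theta$ of arithmetic says that a certain arithmetically defined tree has no branch. By lemmas~\ref{L.basic} and~\ref{L.rank}, we have $p\forces\theta$ just in case there are a class well-order $\Gamma$ and a name $\dot\rho$ such that $p$ forces $\dot\rho$ to rank the whole tree in $\Gamma$. So the forcing relation of a $\Pi^1_1$ formula is $\Sigma^1_1$. Next,
$$p\forces\forall X\,\neg\theta(X)\quad\iff\quad\forall\dot X\ \forall q\leq p\ \ q\nVdash\theta(\dot X),$$
and the two universal quantifiers on the right merge into one class quantifier. By induction on $n\geq1$, the forcing relation of a $\Pi^1_{n+1}$ formula $\theta$ is therefore $\Pi^1_n$. So $\Pi^1_n$-comprehension provides the name $\set{(k,p)\mid p\forces\theta(k)}$ for the set defined by $\theta$.
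\end{proof}

\section{Class determinacy is equivalent to determinacy in the collapse}

To treat all the levels at once, we separate the open classes in a Borel definition from the operation applied to them. For a class $U\of\omega\times V^{<\omega}$ and a play $x$, let
$$U(x)=\set{i\in\omega\mid\exists m\ (i,x\restrict m)\in U}.$$
For a Borel set $B\of P(\omega)$, given by a code, let $\G(B,U)$ be the game that the first player wins when $U(x)\in B$. These are exactly the Borel class games. Write $\Det(B)$ for the assertion that $\G(B,U)$ is determined for every $U$, and $\Det_\omega(B)$ for the same assertion about games on $\omega$ in second-order arithmetic.

For example, $B=\set{b\mid0\in b}$ gives the open games, and $B=\set{b\mid b\neq\omega}$ gives the $\Sigma^0_2$ games. In the same way, each level $\Sigma^0_\alpha$, $\Pi^0_\alpha$ or $(\Sigma^0_\alpha)_n$ is obtained from one set $B$, which serves in both settings.

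\begin{theorem}\label{T.transfer}
It is provable in $\GBC$ that for every Borel set $B$ other than $\emptyset$ and $P(\omega)$, the principle $\Det(B)$ holds if and only if the collapse satisfies $\Det_\omega(B)$.
\end{theorem}

\begin{proof}
Choose $b\of\omega$ such that exactly one of $\emptyset$ and $b$ is in $B$. As $O$ ranges over classes of positions, the games $\G(B,b\times O)$ comprise all the games that are open for one particular player. A dummy first move interchanges the players. So each side of the equivalence implies open determinacy in its own setting, and by theorems~\ref{T.open} and~\ref{T.collapse} we may assume that $\LFP$ holds and that the collapse satisfies $\Pi^1_1\CA$.

We use the usual representation of Borel sets by trees. For a Borel set $C$ there is a tree $S(C,U)$ of pairs $(s,t)\in V^{<\omega}\times\omega^{<\omega}$ of equal length such that
$$U(x)\in C\quad\iff\quad(x,y)\text{ is a branch of $S(C,U)$ for some }y\in\omega^\omega.$$
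Here $y$ lists the set $U(x)$, the truth value at $U(x)$ of each node of the code of $C$, and witnesses for all the existential claims so made. The tree consists of the pairs in which no error is yet visible. We arrange that membership of $(s,t)$ depends only on $t$ and on which pairs $(i,s\restrict m)$ with $i,m\leq|s|$ lie in $U$. The same tree has the same meaning in the collapse, where the code is still well-founded. For a player $\pi$, write $S_\pi(U)$ for the tree that represents the plays of $\G(B,U)$ lost by $\pi$.

$(\leftarrow)$ Let $U$ be an old class. Since $V$ is countable in the collapse, $\G(B,U)$ is determined there. Fix a player $\pi$, a name $\dot\sigma$, and a condition $p_0$ forcing that $\dot\sigma$ is winning for $\pi$. Let $\dot T$ name the tree of those $(s,t)\in S_\pi(U)$ for which $s$ accords with $\dot\sigma$. Then $p_0$ forces that $\dot T$ has no branch. Lemma~\ref{L.rank} gives an old well-order $\Gamma$ and a name $\dot\rho$ that $p_0$ forces to rank all of $\dot T$ in $\Gamma$.

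We describe an old strategy for $\pi$, who privately builds conditions $p_0\geq p_1\geq\cdots$. At her $k$th turn, $k\geq1$, she faces a position $s$ that $p_{k-1}$ forces to accord with $\dot\sigma$. She takes the least $p_k\leq p_{k-1}$ that decides the value of $\dot\sigma(s)$ and also decides $\dot\rho(s\restrict m,t)$ for each of the finitely many nodes $(s\restrict m,t)\in S_\pi(U)$ with all entries of $t$ below $k$. She then plays the value decided for $\dot\sigma(s)$. This strategy is first-order definable from the names.

Suppose she loses a play $x$ that follows it. Then $S_\pi(U)$ has a branch $(x,y)$. For each $m$, the rank of $(x\restrict m,y\restrict m)$ is decided by $p_k$ for all large $k$, say as $\gamma_m$. The conditions form a chain below $p_0$, so $\gamma_0>\gamma_1>\cdots$ in $\Gamma$, which is impossible. So the strategy is winning.

$(\to)$ Let $\dot U$ name a subset of $\omega\times\omega^{<\omega}$, and let $p$ be any condition. We find an extension of $p$ forcing that $\G(B,\dot U)$ is determined. In the \emph{generic game}, the $k$th move is a pair $(n_k,p_k)$, where $n_k\in\omega$ and $p_k$ properly extends $p_{k-1}$, starting from $p_{-1}=p$. Any other move is read as the least legal one. Put $(i,s^*)\in U^*$ when the last condition in the position $s^*$ forces $(i,\seq{n_0,\dots,n_{m-1}})\in\dot U$ for some $m\leq|s^*|$. The generic game is $\G(B,U^*)$.

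By $\Det(B)$, some player $\pi$ has an old winning strategy $\sigma$ in this game. The subtree of $S_\pi(U^*)$ that accords with $\sigma$ is then well-founded, so by lemma~\ref{L.basic} the strategy $\sigma$ also wins every play in the collapse. Let $q$ be the condition in the first move of $\sigma$ if $\pi$ moves first, and let $q=p$ otherwise.

Work in the collapse by a filter $G$ containing $q$, and let $U$ be the value of $\dot U$. Player $\pi$ plays $\G(B,U)$ by maintaining a play of the generic game that follows $\sigma$ and has all its conditions in $G$. Suppose the last condition so far is $r_0$ and the opponent plays $n$. As $r$ ranges over the conditions making $(n,r)$ legal, the conditions in the replies of $\sigma$ form an old class dense below $r_0$. So for some $r$ the reply $(n',r')$ has $r'\in G$, and hence also $r\in G$. She uses the least such $r$ and answers $n'$. This strategy is first-order definable from $G$ and old classes.

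A play $x$ following it comes with a play $x^*$ of the generic game following $\sigma$. The conditions in $x^*$ are arbitrarily long members of $G$, so every true statement $(i,x\restrict m)\in U$ is forced by one of them, and no false one is. Thus $U(x)=U^*(x^*)$, and $\pi$ wins $x$ because she wins $x^*$. So $q$ is as required.
\end{proof}

The self-dual levels need one more step, because the generic game must remain self-dual along plays that are not generic.

\begin{theorem}\label{T.delta}
It is provable in $\GBC$ that for every countable $\alpha\geq2$, determinacy for $\Delta^0_\alpha$ class games holds if and only if the collapse satisfies $\Delta^0_\alpha$ determinacy for games on $\omega$.
\end{theorem}

\begin{proof}
Again each side implies $\LFP$. Let $B$ be the $\Sigma^0_\alpha$ operation on the even coordinates, let $B'$ be the $\Pi^0_\alpha$ operation on the odd coordinates, and let $C$ be their symmetric difference. The $\Delta^0_\alpha$ games are the games $\G(B,U)$ for which $S(C,U)$ has no branch. This property persists to the collapse, so the proof of $(\leftarrow)$ is unchanged.

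For $(\to)$, suppose $p$ forces that $S(C,\dot U)$ has no branch, and let $\dot\rho$ name a ranking of it in an old well-order. We add a requirement for the move $(n_k,p_k)$ of the generic game to be legal. Writing $s=\seq{n_0,\dots,n_k}$, the condition $p_k$ must decide whether $(i,s\restrict m)\in\dot U$ for all $i,m\leq|s|$. It must also decide the rank of each node $(s\restrict m,t)$, with entries of $t$ below $k$, that it thereby forces into the tree. The legal conditions are still dense, so the earlier proof applies once we know that the generic game is $\Delta^0_\alpha$.

Suppose that a play $x^*$ in $V$, with numerical part $x$, had $U^*(x^*)\in C$. Let $U'$ consist of the pairs $(i,x\restrict m)$ forced into $\dot U$ by some $p_k$. Then $U'(x)=U^*(x^*)$, so $S(C,U')$ has a branch $(x,y)$. Each node of this branch is eventually forced into $S(C,\dot U)$ and has its rank decided. These ranks descend forever, a contradiction.
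\end{proof}

The clopen level is a real exception. By Steel's theorem \cite[V.8]{Si}, clopen and open determinacy on $\omega$ are equivalent. So by theorem~\ref{T.collapse}, clopen determinacy fails in the collapse of any model, such as Hachtman's, that has clopen but not open determinacy for class games.

\section{The limits of determinacy in strong theories}

Let $T_0$ be $\GBC+\LFP$, let $T_n$ be $\GBC+\Pi^1_n$-comprehension for $1\leq n<\omega$, and let $T_\omega$ be $\KM$. Let $A_n$ be $\Pi^1_{n+1}\CA$ for $n<\omega$, and let $A_\omega$ be full second-order arithmetic $\mathrm{Z}_2$. By theorem~\ref{T.collapse}, the theory $T_n$ proves that the collapse satisfies each axiom of $A_n$.

For a theory $T$ of either kind, \emph{$\Pi^1_j$ reflection for $T$} is the scheme asserting, for each $\Pi^1_j$ formula $\psi(m)$, that for all $m\in\omega$, if $T$ proves $\psi(\bar m)$, then $\psi(m)$. It implies the consistency of $T$.

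\begin{theorem}\label{T.limits}
Let $(k,T)$ be one of $(1,T_0)$, $(2,T_1)$ and $(3,\KM)$.
\begin{enumerate}
\item For each $n$, the theory $T$ proves determinacy for $(\Sigma^0_k)_n$ class games.
\item Over $\GBC$, the assertion that $(\Sigma^0_k)_n$ class games are determined for all $n$ is equivalent to $\Pi^1_2$ reflection for $T$.
\item For each $n\geq1$, determinacy for $(\Sigma^0_3)_n$ class games is provable in $T_{n+1}$, and over $\GBC$ it implies $\Pi^1_2$ reflection for $T_n$.
\end{enumerate}
\end{theorem}

We shall use the following known results about games on $\omega$.
\begin{enumerate}
\item[(a)] For each $n\geq1$, the theory $\Pi^1_1\CA$ proves $(\Sigma^0_1)_n$ determinacy (Tanaka~\cite{Ta}), the theory $\Pi^1_2\CA$ proves $(\Sigma^0_2)_n$ determinacy (MedSalem and Tanaka~\cite{MT}; see also~\cite{KoM}), and $\Pi^1_{n+2}\CA$ proves $(\Sigma^0_3)_n$ determinacy (Montalb\'an and Shore~\cite{MS12}).
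\item[(b)] Over $\ACA$, for $k=1,2,3$, the assertion that $(\Sigma^0_k)_n$ determinacy holds for all $n$ is equivalent to $\Pi^1_3$ reflection for $\Pi^1_1\CA$, $\Pi^1_2\CA$ and $\mathrm{Z}_2$, respectively (Pacheco and Yokoyama~\cite[theorem~1]{PY}, building on~\cite{KoM,MS14}).
\item[(c)] Over $\ACA$, for each $n\geq1$, determinacy for $(\Sigma^0_3)_n$ games implies that every real belongs to a countable coded $\beta$-model of $\Delta^1_{n+2}\CA$, and hence of $\Pi^1_{n+1}\CA$ (Montalb\'an and Shore~\cite{MS14}).
\end{enumerate}

For the reversals we must recover old classes from the collapse, and we do this by relative constructibility. We use the standard interpretation of set theory in $\ATR$ by well-founded trees \cite[VII.3--4]{Si}. In it every well-founded relation has a collapsing function and the constructible hierarchy can be developed. The theory $A_n$ yields $\Sigma_n$-separation, and $\Pi_2$ statements about sets translate to $\Pi^1_3$ statements.

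A \emph{base} is a pair $(M,Z)$, where $M$ is a countable transitive set and $Z\of M$ codes two subsets $Z_0,Z_1$ of $M$, the first being a bijection of $M\cap\Ord$ with $M$. Let $L_\gamma(M,Z)$ be the constructible hierarchy starting from $M\cup\{M,Z\}$, and let $\Cl(M,Z)$ be the collection of subsets of $M$ appearing in it. In the collapse we identify $V$ with its transitive copy, so that $(V,Z)$ is a base whenever $Z_0$ is the global well-order.

\begin{lemma}\label{L.old}
Assume $\GBC+\LFP$, and let $Z$ be old. For every ordinal $\gamma$ of the collapse, $L_\gamma(V,Z)$ is isomorphic to an old class structure, by an isomorphism whose restriction to $V$ is old. In particular, every member of $\Cl(V,Z)$ is old.
\end{lemma}

\begin{proof}
Take a well-order of type $\gamma$ in the collapse. By lemma~\ref{L.rank}, its tree of descending sequences is ranked in an old well-order $\Gamma$. Sending each point to the least rank of a sequence ending with it gives an order-preserving map into $\Gamma$. By comparability of well-orders in $\ATR$, the ordinal $\gamma$ is the order type of an initial segment of $\Gamma$. This segment is old, being either $\Gamma$ or the part below some point.

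We have $\ETR$, by theorem~\ref{T.open} and \cite[theorem~9]{GH}. So in the original model we may build the term presentation of the hierarchy along this segment, as in the proof of \cite[theorem~10]{GH}. It starts with terms for $V$, for $Z$ and for each set. The terms at a later level are formulas with earlier terms as parameters, and equality, membership and satisfaction are defined by recursion. That the result obeys the recursion is a first-order statement, so it remains true in the collapse. There, by induction, the presentation is isomorphic to $L_\gamma(V,Z)$ once equal terms are identified, which we do by choosing least representatives. The subclass of $V$ denoted by a term is first-order definable from the presentation, and so it is old.
\end{proof}

Fix a first-order formula $\chi(Y)$ such that $\GBC$ is axiomatized by class extensionality, first-order comprehension, global choice and $\forall Y\chi(Y)$. It expresses the finitely many basic set axioms, together with replacement, separation and foundation for the class $Y$. The next lemma is a version of the familiar fact that comprehension passes to $L$; compare \cite[VII.5]{Si}.

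\begin{lemma}\label{L.inner}
Let $n\leq\omega$. For each axiom of $T_n$, the theory $A_n$ proves: if $(M,Z)$ is a base and $M\models\chi(Y)$ for all $Y\in\Cl(M,Z)$, then $\seq{M,\in,\Cl(M,Z)}$ satisfies that axiom.
\end{lemma}

\begin{proof}
Write $L_\gamma$, $L$ and $\Cl$ for the levels, their union and $\Cl(M,Z)$, and allow $M$ and $Z$ as constants in all formulas. Using $Z_0$ we have the canonical well-order of $L$, in which the levels are initial segments. Since $\Cl$ contains $Z_0$ and is closed under first-order definability, we have a model of $\GBC$.

Suppose $n=0$. The proof of theorem~\ref{T.open} can be carried out in $\Pi^1_1\CA$ for operators on the countable structure $M$, goodness now being $\Pi^1_1$. So a positive induction over $M$ with parameters in $\Cl$ closes off at some ordinal. Its stages are in $L$, by the absoluteness of first-order recursions, and so its least fixed point is in $\Cl$.

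It remains to treat finite $n\geq1$, from which the case $n=\omega$ follows. If $\Cl\of L_\gamma$ for some $\gamma$, then every subset of $M$ definable over $\seq{M,\in,\Cl}$ is in $L_{\gamma+1}$, and we are done. So assume otherwise.

Given $Y\in\Cl$, let $\lambda$ be the least limit ordinal with $Y\in L_\lambda$. The elements of $L_\lambda$ definable there from $Y$ and members of $M$ form an elementary substructure. By condensation it collapses to a limit level containing $Y$, which must be $L_\lambda$. Hence every element of $L_\lambda$ is so definable, and $L$ contains a surjection of $M$ onto $L_\lambda$. These ordinals $\lambda$ are unbounded, so in $L$ every nonempty set is a surjective image of $M$.

We show by induction on $m\leq n$ that $L_\gamma\prec_{\Sigma_m}L$ for unboundedly many limit $\gamma$. This is trivial for $m=0$. Assume it for $m-1$, and fix an ordinal $\delta$. For a $\Pi_{m-1}$ formula $\theta$ and $a\in M$, let $h(\theta,a)$ be the least $w$ with $L\models\theta(w,a,\delta)$, if there is one. The graph of $h$ is $\Sigma_m$ over $L$, since $w=h(\theta,a)$ just in case $w$ is the least solution in some limit level $L_\gamma\prec_{\Sigma_{m-1}}L$. Let $H$ consist of the first coordinates of those values of $h$ that are ordered pairs.

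If a $\Sigma_m$ property of $y$ has parameters in $H$, we may replace them by their $\Sigma_m$ definitions and so put the property in the form $\exists z\,\theta(\seq{y,z},a,\delta)$. Thus, if it has a solution in $L$, it has one in $H$. So $H\prec_{\Sigma_m}L$ and $M\cup\{M,Z,\delta\}\of H$. Each nonempty member of $H$ is the image of $M$ under a function in $H$, so $H$ is transitive.

Moreover, $H$ is a set. By $\Sigma_m$-separation, the indices $(\theta,a)$ of members of $H$ form a set, as does the relation on them induced by membership. This relation is well-founded: given a nonempty set of indices, take a level containing one of the sets they denote, separate out all those it contains, and choose an $\in$-minimal one. The collapsing function of the relation sends each index to the set it denotes, by an induction justified by $\Sigma_m$-separation. So its range is $H$. By condensation, $H=L_\gamma$ for some limit $\gamma>\delta$, completing the induction.

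Finally, a subset of $M$ that is $\Sigma^1_n$ definable over $\seq{M,\in,\Cl}$ is $\Sigma_n$ definable over $L$. It is therefore definable over any $L_\gamma\prec_{\Sigma_n}L$ containing the parameters, and so it and its complement belong to $\Cl$.
\end{proof}

\begin{lemma}\label{L.reflect}
Let $n\leq\omega$. Over $\GBC+\LFP$, if the collapse satisfies $\Pi^1_3$ reflection for $A_n$, then $\Pi^1_2$ reflection for $T_n$ holds.
\end{lemma}

\begin{proof}
Let $\psi(m)$ be $\forall X\,\exists Y\,\varphi(m,X,Y)$, with $\varphi$ first-order. Let $\psi^*(m)$ say that for every base $(M,Z)$ there is $Y\in\Cl(M,Z)$ such that
$$M\models\neg\chi(Y)\vee\varphi(m,Z_1,Y).$$
This is $\Pi_2$ in the language of sets, and so it is $\Pi^1_3$. By lemma~\ref{L.inner}, any proof of $\psi(\bar m)$ in $T_n$ yields a proof of $\psi^*(\bar m)$ in $A_n$. This fact about provability is a theorem of $\ZFC$, so we may use it inside $\GBC$.

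Now suppose that $T_n$ proves $\psi(\bar m)$. The collapse has the same natural numbers, and hence the same proofs, so it satisfies $\psi^*(m)$. Given an old class $X$, apply this to $(V,Z)$, where $Z$ codes the global well-order and $X$. The resulting class $Y$ is old by lemma~\ref{L.old}. So $\chi(Y)$ holds, and therefore $\varphi(m,X,Y)$ does.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T.limits}]
Statement (1) and the provability claim in (3) follow from (a) by theorems~\ref{T.collapse} and~\ref{T.transfer}.

For (2), observe that determinacy for $(\Sigma^0_k)_n$ class games is a $\Pi^1_2$ assertion about $n$. Statement (1) is a theorem of $\ZFC$ about provability, and so it is available in $\GBC$. Hence $\Pi^1_2$ reflection for $T$ gives determinacy for all $n$. Conversely, assume determinacy for all $n$. Then $\LFP$ holds, and by theorem~\ref{T.transfer} the collapse satisfies $(\Sigma^0_k)_n$ determinacy for all $n$. Now apply (b) and lemma~\ref{L.reflect}.

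For the rest of (3), assume determinacy for $(\Sigma^0_3)_n$ class games. By theorem~\ref{T.transfer} and (c), every real of the collapse lies in a coded $\beta$-model of $A_n$. A $\Pi^1_3$ theorem $\forall X\,\theta(X)$ of $A_n$ holds in each such model, and the $\Sigma^1_2$ statement $\theta(X)$ is upward absolute from it. So the collapse satisfies $\Pi^1_3$ reflection for $A_n$, and lemma~\ref{L.reflect} applies again.
\end{proof}

\begin{corollary}
If consistent, $\GBC+\Pi^1_1$-comprehension does not prove $\Delta^0_3$ determinacy for class games, and $\KM$ does not prove $\Delta^0_4$ determinacy. Meanwhile, $\KM$ has exactly the same $\Pi^1_2$ consequences as $\GBC$ together with the scheme of $(\Sigma^0_3)_n$ determinacy for class games, and so these two theories are equiconsistent.
\end{corollary}

\begin{proof}
Finite Boolean combinations of $\Sigma^0_k$ classes are $\Delta^0_{k+1}$, so the first sentence follows from theorem~\ref{T.limits}(2) and the second incompleteness theorem. The scheme is provable in $\KM$. Conversely, a $\Pi^1_2$ theorem of $\KM$ is a theorem of $T_n$ for some finite $n\geq1$, and so it follows from the scheme by theorem~\ref{T.limits}(3).
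\end{proof}

\section{The strength of Borel determinacy}

Beyond $\KM$, determinacy calls for power sets above the universe. Let $\ZFC^-$ be set theory without the power set axiom, formulated with collection and the well-ordering principle. A \emph{model over $V$} is a well-founded class structure $N$, equipped with a satisfaction class, that satisfies $\ZFC^-$ and has an ordinal $\kappa$ for which $V_\kappa^N$ exists and is isomorphic to $V$. We identify $V_\kappa^N$ with $V$, and we say that $N$ \emph{contains} a class if that class is the extension of an element of $N$.

\begin{theorem}\label{T.borel}
The following are equivalent over $\GBC$.
\begin{enumerate}
\item Every Borel class game is determined.
\item For every countable ordinal $\alpha$ and every class $X$, there is a model over $V$ that contains $X$ and satisfies that $V_{\kappa+\alpha}$ exists.
\end{enumerate}
\end{theorem}

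We need only coarse forms of the theorems of Martin and Friedman.
\begin{enumerate}
\item[(d)] In $\ZFC^-$, if $\alpha$ is countable, $\kappa$ is a limit ordinal and $V_{\kappa+\alpha+\omega}$ exists, then every $\Sigma^0_\alpha$ game on $V_\kappa$ is determined (Martin~\cite{Ma75}; the power sets are counted in \cite[section~2.3]{Ma}).
\item[(e)] In $\Pi^1_1\CA$, for every countable ordinal $\alpha$, if $\Sigma^0_{\alpha+\omega}$ games on $\omega$ are determined, then each real belongs to a countable transitive model of $\ZFC^-$ in which $V_{\omega+\alpha}$ exists. This is the theorem of Friedman~\cite{Fr}, relativized to a real coding $\alpha$. See~\cite{Ha17,AK} for sharper versions over weak base theories.
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{T.borel}]
$(2\to1)$ Let $\G(B,U)$ be a $\Sigma^0_\alpha$ class game. Take a model $N$ over $V$ that contains $U$ and in which $V_{\kappa+\alpha+\omega}$ exists. Inside $N$ this is a game on the set $V_\kappa$, so by (d) one player has a winning strategy there. The extension of that strategy is a class. Every play in $V$ belongs to $N$ and has the same outcome there, so the strategy is winning.

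$(1\to2)$ By theorem~\ref{T.open} we have $\LFP$. Fix $\alpha$ and $X$, and let $Z$ code the global well-order and $X$. By theorems~\ref{T.collapse} and~\ref{T.transfer}, the collapse satisfies $\Pi^1_1\CA$ and $\Sigma^0_{\alpha+\omega}$ determinacy. So by (e) it has a transitive model $K$ of $\ZFC^-$ in which $V_{\omega+\alpha}$ exists and which contains a real coding $\seq{V,\in,Z}$. Then $K$ contains $V$ and $Z$ as countable sets, and consequently the $\alpha$-fold iterated power set of $V$ exists in $K$.

Let $\gamma$ be the height of $K$ and let $N=L_\gamma(V,Z)$. This inner model of $K$ satisfies $\ZFC^-$, the well-ordering principle coming from $Z_0$. The iterated power sets of $V$ in the sense of $N$ are included in those of $K$. By collection in $K$ they are included in a level of $N$, and so they exist in $N$ through stage $\alpha$. Any subset of a member of $V$ that lies in $N$ is an old class by lemma~\ref{L.old}, and so it belongs to $V$ by separation. Hence $V=V_\kappa^N$, where $\kappa$ is the height of $V$, and $N$ satisfies that $V_{\kappa+\alpha}$ exists.

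By lemma~\ref{L.old}, the model $N$ has an old isomorphic copy. This copy is well-founded in the original model, since it is well-founded even in the collapse. By $\ETR$ it has an old satisfaction class, which is also its satisfaction class in the collapse. So it is a model over $V$ as required.
\end{proof}

\section{Questions}

Our transfer of strategies stops at the Borel sets. In bringing a strategy back from the collapse, we used that a loss is witnessed by a sequence of natural numbers, so that only countably many ranks have to be decided during a play. For a player with an analytic payoff, a loss is witnessed by a sequence of countable ordinals, and the argument does not apply. Does theorem~\ref{T.transfer} nevertheless hold for analytic $B$? Is analytic determinacy for class games equivalent over $\GBC$ to the existence of a suitable sharp for every class? At the other end of the hierarchy, $\ETR$ does not ensure that the collapse satisfies $\ATR$. Is there a natural principle of second-order arithmetic that holds in the collapse exactly when $\ETR$ holds in the original model?

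\begin{thebibliography}{GHJ26}

\bibitem[AK24]{AK} J.~P. Aguilera and T.~Kouptchinsky. The limits of determinacy in higher-order arithmetic. arXiv:2411.04786, 2024.

\bibitem[Fri71]{Fr} H.~M. Friedman. Higher set theory and mathematical practice. \emph{Ann. Math. Logic} 2 (1971), 325--357.

\bibitem[GH17]{GH} V.~Gitman and J.~D. Hamkins. Open determinacy for class games. In \emph{Foundations of Mathematics}, Contemp. Math. 690, Amer. Math. Soc., 2017. arXiv:1509.01099.

\bibitem[GHJ26]{GHJ} V.~Gitman, J.~D. Hamkins and T.~A. Johnstone. Class choice and the surprising weakness of Kelley-Morse set theory. arXiv:2601.23165, 2026.

\bibitem[Hac17]{Ha17} S.~Hachtman. Calibrating determinacy strength in levels of the Borel hierarchy. \emph{J. Symb. Log.} 82 (2017), 510--548.

\bibitem[Hac19]{Ha19} S.~Hachtman. Determinacy separations for class games. \emph{Arch. Math. Logic} 58 (2019). arXiv:1607.05515.

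\bibitem[HW18]{HW} J.~D. Hamkins and W.~H. Woodin. Open class determinacy is preserved by forcing. arXiv:1806.11180, 2018.

\bibitem[KM16]{KoM} L.~A. Ko\l odziejczyk and H.~Michalewski. How unprovable is Rabin's decidability theorem? In \emph{Proceedings of LICS 2016}.

\bibitem[Mar75]{Ma75} D.~A. Martin. Borel determinacy. \emph{Ann. of Math.} 102 (1975), 363--371.

\bibitem[Mar]{Ma} D.~A. Martin. \emph{Determinacy of Infinitely Long Games}. Book manuscript.

\bibitem[MT07]{MT} M.~O. MedSalem and K.~Tanaka. $\Delta^0_3$-determinacy, comprehension and induction. \emph{J. Symb. Log.} 72 (2007), 452--462.

\bibitem[MS12]{MS12} A.~Montalb\'an and R.~A. Shore. The limits of determinacy in second-order arithmetic. \emph{Proc. Lond. Math. Soc.} 104 (2012), 223--252.

\bibitem[MS14]{MS14} A.~Montalb\'an and R.~A. Shore. The limits of determinacy in second order arithmetic: consistency and complexity strength. \emph{Israel J. Math.} 204 (2014), 477--508.

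\bibitem[Mos74]{Mo} Y.~N. Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem[PY22]{PY} L.~Pacheco and K.~Yokoyama. Determinacy and reflection principles in second-order arithmetic. arXiv:2209.04082, 2022.

\bibitem[Sat15]{Sa15} K.~Sato. Full and hat inductive definitions are equivalent in NBG. \emph{Arch. Math. Logic} 54 (2015), 75--112.

\bibitem[Sat20]{Sa20} K.~Sato. Elementary inductive dichotomy: separation of open and clopen determinacies with infinite alternatives. \emph{Ann. Pure Appl. Logic} 171 (2020).

\bibitem[Sch15]{Sch} N.~Schweber. Transfinite recursion in higher reverse mathematics. \emph{J. Symb. Log.} 80 (2015). arXiv:1310.5792.

\bibitem[Sim09]{Si} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem[Tan90]{Ta} K.~Tanaka. Weak axioms of determinacy and subsystems of analysis I: $\Delta^0_2$ games. \emph{Z. Math. Logik Grundlag. Math.} 36 (1990), 481--491.

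\end{thebibliography}

\end{document}
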